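# A Widder theory for nonlocal fast diffusion equations with measurable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonnegative weak solutions in the whole space of nonlocal fast diffusion equations whose kernel is only measurable in space and time, for $1<q<N/(N-2s)$. Every solution is determined by its initial trace, with no restriction on its growth. We characterize the measures that occur as traces, and we bound the solution from both sides by a function built from its trace alone.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Uniqueness. 4. Existence and two-sided bounds.

## 1. Introduction

This paper describes all nonnegative weak solutions of

$$\partial_tu^q-\mathcal L^s_Ku=0\qquad\text{in }\mathbb R^N\times(0,T),\tag{1.1}$$

where $N\ge2$, $s\in(0,1)$, $T\in(0,\infty]$ and

$$-\mathcal L^s_Ku(x,t)=2\,\mathrm{P.V.}\int_{\mathbb R^N}(u(x,t)-u(y,t))K(x,y,t)\,dy .$$

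The kernel is measurable and symmetric in $(x,y)$, and for some $\mathsf L\ge1$ it satisfies

$$\mathsf L^{-1}|x-y|^{-N-2s}\le K(x,y,t)\le \mathsf L|x-y|^{-N-2s}.$$

Throughout,

$$1<q<\frac N{N-2s}.\tag{1.2}$$

This is the part of the fast diffusion regime in which the model equation has Barenblatt solutions [18].

Widder [20] identified the nonnegative solutions of the heat equation with a class of initial measures. For classical fast diffusion the corresponding theory is due to Herrero & Pierre [11] and Dahlberg & Kenig [8]. Uniqueness for measure data is usually proved by the potential method of Pierre [16], which needs an operator that does not depend on time.

For the fractional heat equation, Widder theorems were proved in [2, 3], and Liao & Weidner [14] extended them to linear equations with measurable kernels. For fast diffusion driven by $(-\Delta)^s$, Vázquez [18] proved uniqueness of the fundamental solution, and Bonforte & Vázquez [4] obtained initial traces and solutions with growing data. The closest earlier work is that of Ruiz-Cases [17]. It establishes traces, existence and uniqueness for $(-\Delta)^s$ under an integral size condition at infinity.

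For rough kernels, [15] treats the Cauchy problem with time-independent $K$ and integrable data. For the full class (1.1) there is now an interior theory. De Filippis [9] proved local boundedness under the optimal tail assumption, and Hölder and Harnack estimates are in [13, 5, 6]. To our knowledge, uniqueness in this class was open even for a Dirac mass. Nor do we know of a necessary and sufficient condition on the initial measure, even for $(-\Delta)^s$.

By a *solution* we mean a nonnegative local weak solution in the sense of [9], recalled in Definition 2.1. The only condition at infinity is the finiteness of the tail, without which the equation has no meaning.

**Theorem 1.1.** *Every solution $u$ of (1.1) has an initial trace, that is, a nonnegative Radon measure $\mu$ with*

$$\lim_{t\to0}\int u^q(x,t)\zeta(x)\,dx=\int\zeta\,d\mu\qquad\text{for all }\zeta\in C_c(\mathbb R^N).$$

*If two solutions have traces $\mu_1\le\mu_2$, then $u_1\le u_2$. In particular, a solution is determined by its trace.*

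To describe the traces, set

$$q'=\frac q{q-1},\qquad b=\frac{2s}{q-1},\qquad \lambda=bq-N .$$

Condition (1.2) says that $\lambda>0$. For a Radon measure $\mu\neq0$ and $t>0$, define

$$\ell_t(x)=\inf\{r>0:\ r^\lambda\mu(B_r(x))\ge t^{q'}\},\qquad h_t(x)=\Big(\frac t{\ell_t(x)^{2s}}\Big)^{\frac1{q-1}} .$$

The function $\ell_t$ is positive, $1$-Lipschitz in $x$ and nondecreasing in $t$. Consider the sublinear integral equation

$$Z(x)^q=\mathcal T_tZ(x):=t\int_{\mathbb R^N}\frac{Z(y)}{(\ell_t(x)+|x-y|)^{N+2s}}\,dy.\tag{1.3}$$

It has a minimal positive solution $Z_t$, which is either finite everywhere or identically $+\infty$ (Lemma 4.1). It does not depend on $K$.

**Theorem 1.2.** *A Radon measure $\mu\ne0$ is the trace of a solution of (1.1) if and only if $Z_t$ is finite for some $t>0$. In that case $Z_t$ is finite for all $t>0$, the solution exists on all of $(0,T)$, and*

$$C^{-1}Z_t\le u(\cdot,t)\le CZ_t\qquad\text{a.e. in }\mathbb R^N,\ \text{ for every } t\in(0,T),\tag{1.4}$$

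*with $C=C(N,s,q,\mathsf L)$.*

We call such measures *admissible*. Put $\varrho(x)=(1+|x|)^{-N-2s}$.

**Corollary 1.3.**

1. *The condition $h_1\in L^1(\varrho\,dx)$ is necessary for admissibility, and $h_1\in L^p(\varrho\,dx)$ for some $p>1$ is sufficient. If $q<1+2s/N$, then $\mu$ is admissible if and only if*
$$\int_{\mathbb R^N}\frac{\ell_1(x)^{-2s/(q-1)}}{(1+|x|)^{N+2s}}\,dx<\infty .$$
2. *If $q>1+2s/N$, every Radon measure carried by $\mathbb Z^N$ is admissible, however fast it grows.*
3. *The unique solution with trace $M\delta_0$ is comparable to $(t/\ell^{2s})^{1/(q-1)}\Phi(|x|/\ell)$, where $\ell=(t^{q'}/M)^{1/\lambda}$ and*
$$\Phi(\xi)=\begin{cases}(1+\xi)^{-(N+2s)/q},&q<1+2s/N,\\ (1+\xi)^{-N}\log^{1/(q-1)}(2+\xi),&q=1+2s/N,\\ (1+\xi)^{-b},&q>1+2s/N.\end{cases}$$

**Remark 1.1.** By (1.4), solutions with the same trace and different kernels are comparable at all points and times. Part 2 of the corollary shows that no size condition on $\mu$ can describe the admissible class. For $(-\Delta)^s$, the change of regime at $q=1+2s/N$ in part 3 was found in [18]. We do not treat $q\le1$ or $q\ge N/(N-2s)$.

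The main difficulty is uniqueness. Potentials are not available, and for $2s\ge1$ the operator cannot even be applied pointwise to a smooth function. We use two arguments instead.

The first concerns the initial time. Jumps between $\{u_1>u_2\}$ and $\{u_1\le u_2\}$ dissipate the $L^1$ distance of $u_1^q$ and $u_2^q$. If this distance did not vanish locally as $t\to0$, a fixed fraction of the mass would be dissipated at arbitrarily small scales around a typical point. This is impossible because the total dissipation is locally finite. Strict $L^1$ contraction is a familiar tool for large times [19]; here it is used at small scales.

The second argument excludes mass arriving from infinity. It rests on a Caccioppoli estimate for the difference of two solutions. The functional we use belongs to the contraction family found by Chmaycem, Jazar & Monneau [7] for the classical equation.

Section 2 contains the local estimates. Theorem 1.1 is proved in Section 3, and Theorem 1.2 and Corollary 1.3 in Section 4.

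## 2. Preliminaries

### Notation

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,s,q,\mathsf L$, and $\approx$ denotes comparability up to such constants. Balls are open, and $(f)_B$ is the mean of $f$ on $B$. We write $w=u^q$, $\delta f=f(x)-f(y)$ and

$$\mathcal E(f,g)=\iint\delta f\,\delta g\,K\,dx\,dy,\qquad \Gamma(\varphi)(x)=\int\frac{|\delta\varphi|^2\,dy}{|x-y|^{N+2s}},$$

$$\operatorname{Tail}(f;x_0,r)=\int\frac{f(y)\,dy}{(r+|y-x_0|)^{N+2s}} .$$

**Definition 2.1.** A *solution* is a nonnegative function

$$u\in C\big((0,T);L^{q+1}_{\rm loc}(\mathbb R^N)\big)\cap L^2_{\rm loc}\big((0,T);W^{s,2}_{\rm loc}(\mathbb R^N)\big)$$

such that $u\varrho\in L^1_{\rm loc}((0,T);L^1(\mathbb R^N))$ and $\iint w\,\partial_t\phi\,dx\,dt=\int\mathcal E(u,\phi)\,dt$ for all $\phi\in C_c^\infty(\mathbb R^N\times(0,T))$.

If $u$ is a solution, then

$$\kappa^{-1}u(x_0+rx,\ t_0+\kappa^{q-1}r^{2s}t)\tag{2.1}$$

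is a solution for another kernel with the same $\mathsf L$. The definitions of $\ell_t$, $h_t$ and $Z_t$ are compatible with this scaling.

### Useful lemmas

The only regularity result we import is the following. It is [9, Theorems 1.1 and 1.2], used with integrability exponent $q$ on the cylinder $B_{2r}(x_0)\times(t/2,t)$. Put $\Lambda=(q-1)\lambda$.

**Lemma 2.2.** *Solutions are locally bounded, and*

$$\|u(t)\|_{L^\infty(B_r(x_0))}\le Ct^{-\frac N\Lambda}\Big(\sup_{\tau<t}\int_{B_{2r}(x_0)}w(\tau)\Big)^{\frac{2s}\Lambda}+C\Big(\frac t{r^{2s}}\Big)^{\frac1{q-1}}+C\Big(\int_0^t\operatorname{Tail}(u;x_0,r)\,d\tau\Big)^{\frac1q}.$$

We use two elementary iteration lemmas, see [9, Lemmas 2.3 and 2.4].

- *Geometric convergence.* If $Y_{n+1}\le C^{n+1}Y_n^{1+\vartheta}$ with $\vartheta>0$, and $Y_0$ is small in terms of $C$ and $\vartheta$, then $Y_n\to0$.
- *Absorption.* If $f\ge0$ is bounded and $f(\rho)\le\frac12f(\rho')+A(\rho'-\rho)^{-\vartheta}$ for $1\le\rho<\rho'\le2$, then $f(1)\le C(\vartheta)A$.

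Testing with Lipschitz functions of $u$, and with truncations at absolutely continuous levels $k(t)$, is justified by mollification in time as in [9, Proposition 2.7].

**Lemma 2.3.** *Let $\varepsilon,k>0$, $\bar u=u+k$ and $G(u)=q\int_0^u\sigma^{q-1}(\sigma+k)^{-\varepsilon}d\sigma$. Let $\varphi\ge0$ be Lipschitz with compact support. Then, for $0<t_1<t_2<T$ and with constants depending also on $\varepsilon$,*

$$c\int_{t_1}^{t_2}\!\!\iint\frac{|\delta u|^2\min\{\varphi(x),\varphi(y)\}^2}{(\bar u(x)+\bar u(y))^{1+\varepsilon}}K\le\int G(u)\varphi^2\,\Big|_{t_1}^{t_2}+C\int_{t_1}^{t_2}\!\!\int_{\{\varphi>0\}}\bar u^{1-\varepsilon}\,\Gamma(\varphi).$$

*Proof.* Test with $\bar u^{-\varepsilon}\varphi^2$. By symmetry we may assume $A=\bar u(x)\ge B=\bar u(y)$. Then

$$-\delta u\,\delta(\bar u^{-\varepsilon}\varphi^2)\ge\varepsilon(A-B)^2A^{-1-\varepsilon}\varphi(y)^2-(A-B)A^{-\varepsilon}\delta(\varphi^2).$$

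The last term matters only if $\varphi(x)>\varphi(y)$. In that case write $\delta(\varphi^2)=2\varphi(y)\delta\varphi+(\delta\varphi)^2$. Young's inequality bounds the term by half of the first one plus $CA^{1-\varepsilon}|\delta\varphi|^2$. ∎

### 2.1. Mass and flux estimates

Inequalities (2.2) and (2.3) below are variants of the integral Harnack inequality of [5], whose local model is in [10]. We prove them because we also need to control the flux

$$\mathcal F(u,\zeta,t):=\int_0^t\!\!\iint|\delta u|\,|\delta\zeta|\,K\,dx\,dy\,d\tau .$$

**Proposition 2.4.** *Let $u$ be a solution.*

(a) *For every $T'<T$, $\ \sup_{0<t\le T'}\int u(t)\varrho\,dx<\infty$.*

(b) *The trace $\mu$ exists. Let $0\le t_1<t_2<T$, $\tau=t_2-t_1$ and $B_r=B_r(x_0)$, and read $w(0)\,dx$ as $\mu$. Then*

$$\sup_{[t_1,t_2]}\int_{B_r}w\le C\int_{B_{2r}}w(t_2)+C\tau^{q'}r^{-\lambda},\tag{2.2}$$

$$\sup_{[t_1,t_2]}\int_{B_r}w\le C\int_{B_{2r}}w(t_1)+C\tau^{q'}r^{-\lambda}+Cr^N\int_{t_1}^{t_2}\operatorname{Tail}(u;x_0,r)\,dt.\tag{2.3}$$

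(c) *If $0\le\zeta\le1$ is supported in $B_2(0)$ and $|D\zeta|\le2$, then*

$$\mathcal F(u,\zeta,t)\le Ct^{\frac12}\Big(\sup_{(0,t)}\int_{B_4}w+t^{q'}\Big)^{\frac{q+1}{2q}}+C\int_0^t\operatorname{Tail}(u;0,1)\,d\tau.\tag{2.4}$$

*Consequently $\mathcal F(u,\zeta,t)=O(t^{1/2})$ as $t\to0$, for every $\zeta\in C_c^\infty(\mathbb R^N)$.*

*Proof.* (a) Use Lemma 2.3 with $\varepsilon=q-1$, $k=1$ and $\varphi=\chi_R\varrho^{1/2}$, where $\chi_R$ is a standard cutoff at radius $R\ge1$. Here $1+G(u)\approx1+u$. Splitting the integral at $|x-y|=(1+|x|)/2$ shows that $\Gamma(\varphi)\le C\varrho$ uniformly in $R$. Letting $R\to\infty$, the function $Y(t)=\int(1+u(t))\varrho$ satisfies

$$Y(t_1)\le CY(t_2)+C\int_{t_1}^{t_2}Y\,dt .$$

Choose $t_2\ge T'$ with $Y(t_2)<\infty$ and apply Gronwall's lemma backward in time.

(b), (c) By scaling, take $r=1$ and $x_0=0$. Suppose first that $t_1>0$. For $1\le\rho<\rho'\le4$ put $d=\rho'-\rho$ and

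$$\mathsf M(\rho)=\sup_{[t_1,t_2]}\int_{B_\rho}w,\qquad \mathsf E=\tau^{1/2}\big(\mathsf M(\rho')+\tau^{q'}\big)^{\frac{q+1}{2q}} .$$

Apply Lemma 2.3 with $\varepsilon=\frac12\min\{1,q-1\}$, $k=\tau^{1/(q-1)}$, and a cutoff $\varphi$ supported in $B_{\rho'}$ and equal to $1$ on $B'=B_{\rho+2d/3}$. Since $\tau\bar u^{1-\varepsilon}\le\bar u^{q-\varepsilon}$, the right-hand side in that lemma is at most $Cd^{-2}(\mathsf M(\rho')+\tau^{q'})^{(q-\varepsilon)/q}$. Also

$$\int_{t_1}^{t_2}\!\!\int_{B_{\rho'}}\bar u^{1+\varepsilon}\le C\tau\big(\mathsf M(\rho')+\tau^{q'}\big)^{(1+\varepsilon)/q}.$$

The Cauchy–Schwarz and Hölder inequalities therefore give

$$\int_{t_1}^{t_2}\!\!\iint_{B'\times B'}|\delta u|\,|x-y|\,K\le Cd^{-1}\mathsf E,\qquad\int_{t_1}^{t_2}\!\!\int_{B'}u\le C\mathsf E .$$

Let $0\le\zeta\le1$ be supported in $B_{\rho+d/3}$, with $|D\zeta|\le C/d$. For $x\in B'$ and $y\notin B'$ we have $\delta u\,\delta\zeta=u(x)\zeta(x)-u(y)\zeta(x)$. Hence, for $t_1\le t'<t''\le t_2$,

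$$\Big|\int w\zeta\,\Big|_{t'}^{t''}-\mathsf I\,\Big|\le Cd^{-2}\mathsf E,\qquad0\le\mathsf I\le Cd^{-N-2s}\int_{t_1}^{t_2}\operatorname{Tail}(u;0,1)\,dt,$$

where $\mathsf I$ is the contribution of the term $u(y)\zeta(x)$. The same estimates bound the integral of $|\delta u||\delta\zeta|K$.

Take $\zeta=1$ on $B_\rho$ and $\rho'\le2$. Young's inequality gives $Cd^{-2}\mathsf E\le\frac12\mathsf M(\rho')+Cd^{-4q'}\tau^{q'}$. Absorption now yields (2.2), since $\mathsf I\ge0$, and also (2.3).

By (2.2), local masses stay bounded as $t\to0$. So we may let $t_1\to0$ with $\rho=2$ and $\rho'=4$, which gives (2.4). By (a) and scaling, $\mathcal F(u,\zeta,t)=O(t^{1/2})$ for every test function $\zeta$. Thus $\int w(t)\zeta$ converges as $t\to0$, and the trace exists. The argument above then applies with $t_1=0$ as well. ∎

### 2.2. Pointwise estimates

**Lemma 2.5.** *Let $0<r\le R$, $\kappa>0$ and $t=\kappa^{q-1}r^{2s}<T$. Suppose that a solution with trace $\mu$ satisfies*

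$$\mu(B_{2\rho}(x_0))\le\kappa^q\rho^N\quad\text{for }r\le\rho\le R,\qquad\int_0^t\operatorname{Tail}(u;x_0,R)\,d\tau\le\kappa^q .$$

*Then $u(t)\le C\kappa$ in $B_{r/2}(x_0)$. Moreover, for $0<\tau\le t$ and $r\le\rho\le R$,*

$$(w(\tau))_{B_\rho(x_0)}\le C\kappa^q,\qquad\operatorname{Tail}(u(\tau);x_0,r)\le C\kappa r^{-2s}+C\operatorname{Tail}(u(\tau);x_0,R).$$

*Proof.* Let $S$ be the supremum of $(w(\tau))_{B_\rho(x_0)}$ over these $\tau$ and $\rho$. It is finite by (2.2). Summing over dyadic annuli,

$$\operatorname{Tail}(u(\tau);x_0,\rho)\le Cr^{-2s}S^{1/q}+C\operatorname{Tail}(u(\tau);x_0,R).$$

So (2.3) gives $S\le C\kappa^q+C\kappa^{q-1}S^{1/q}$, whence $S\le C\kappa^q$. The pointwise bound follows from Lemma 2.2. ∎

The next proof uses levels that move with the tail, a device from [12] that is also central in [9].

**Lemma 2.6.** *For $0<t_0<t<T$ and every ball $B_r(x_0)$,*

$$w(\cdot,t)\ge c\int_{t_0}^t\operatorname{Tail}(u;x_0,r)\,d\tau-C\Big(\frac{t-t_0}{r^{2s}}\Big)^{q'}\qquad\text{a.e. in }B_r(x_0).\tag{2.5}$$

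*If $w(t_0)\ne0$ for some $t_0\in[0,T)$, then $u$ is bounded away from zero on compact subsets of $\mathbb R^N\times(t_0,T)$.*

*Proof.* Let $F(\tau)=c_0\int_{t_0}^\tau\operatorname{Tail}(u;x_0,r)$, with $c_0$ small. By (2.1) we may assume $x_0=0$, $r=1$ and $F(t)=1$. It suffices to show that $w(t)\ge\frac12$ in $B_1$ when $t-t_0$ is below a small constant. Set

$$k_n(\tau)=\big(F(\tau)-\tfrac12+2^{-n-1}\big)_+^{1/q},\qquad f_n=(k_n-u)_+,\qquad r_n=1+2^{-n},$$

and $E_n=\{f_n>0\}\cap(B_{r_n}\times(t_0,t))$. Let $\varphi$ be a cutoff between $B_{r_{n+1}}$ and $B_{r_n}$, and let $\mathfrak g=q\int_u^{k_n}(k_n-\sigma)_+\sigma^{q-1}d\sigma$.

Test with $f_n\varphi^2$. Since $k_n'(k_n^q-w)_+\le(k_n^q)'f_n\le F'f_n$, we obtain

$$\begin{aligned}\frac d{d\tau}\int\mathfrak g\varphi^2+\mathcal E(f_n\varphi,f_n\varphi)&+2\iint(f_n\varphi^2)(x)\,(u(y)-k_n)_+K\\ &\le F'\int f_n\varphi^2+\iint f_n(x)f_n(y)|\delta\varphi|^2K .\end{aligned}$$

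Because $k_n\le1$, for $x\in B_2$ we have $2\int(u(y)-k_n)_+K\,dy\ge F'-C$ if $c_0$ is small. The terms containing $F'$ therefore cancel. As $k_n(t_0)=0$ and $f_n\le1$,

$$\sup_\tau\int\mathfrak g\varphi^2+\int_{t_0}^t\mathcal E(f_n\varphi,f_n\varphi)\,d\tau\le C4^n|E_n|.$$

On $E_{n+1}$ we have $f_n\ge c2^{-n}$ and $\mathfrak g\ge cf_n^{q+1}$. So each time slice of $E_{n+1}$ has measure at most $C^{n+1}|E_n|$. By the Sobolev inequality, the power $(N-2s)/N$ of this measure is at most $C4^n\mathcal E(f_n\varphi,f_n\varphi)$. Hence

$$|E_{n+1}|\le C^{n+1}|E_n|^{1+2s/N}.$$

Since $|E_0|\le C(t-t_0)$, geometric convergence gives $w\ge F-\frac12$ in $B_1\times(t_0,t)$. By continuity in time, (2.5) follows.

For the last claim, (2.2) with a large radius $R$ shows that $\int_{B_{2R}}w(\tau)$ is bounded below on compact subintervals of $(t_0,T)$. By local boundedness, so is $\operatorname{Tail}(u(\tau);0,r)$ for each $r$. Now apply (2.5) on short time intervals and use $q'>1$. ∎

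### 2.3. A Caccioppoli estimate for differences

Let $u_1,u_2$ be two solutions that are locally bounded away from zero. Write

$$\mathbf u=(u_1,u_2),\qquad z=u_1-u_2,\qquad W=w_1-w_2 .$$

For $0\le\varepsilon<1/q$ put

$$\alpha=1-\varepsilon,\qquad p=\frac{1+\varepsilon}{1-\varepsilon},\qquad D=w_1^\alpha-w_2^\alpha,\qquad H=D_+^p .$$

Let $\Psi=(\Psi_1,\Psi_2)$ be the gradient of $H$ with respect to $(w_1,w_2)$, set equal to $0$ where $D\le0$. We regard $\Psi$ as a function of $\mathbf u$. Since $D_+\le W_+w_1^{\alpha-1}$ and $D\le w_1^\alpha$,

$$H\le W_+w_1^\varepsilon,\qquad 0\le\Psi_1\le CH^{\varepsilon/(1+\varepsilon)}\quad(\varepsilon>0).\tag{2.6}$$

In this subsection constants may depend on $\varepsilon$.

**Proposition 2.7.** *For $0\le\phi\in C_c^\infty(\mathbb R^N\times(0,T))$,*

$$\iint H\,\partial_t\phi\,dx\,dt\ge\int\!\!\iint\delta\mathbf u\cdot\delta(\Psi\phi)\,K\,dx\,dy\,dt.\tag{2.7}$$

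*If $\varepsilon>0$ and $\varphi\ge0$, then $J=\delta\mathbf u\cdot\delta(\Psi\varphi^2)$ satisfies*

$$J\ge-C|\delta\varphi|^2\big(z_+(x)+z_+(y)\big)\big(u_1(x)+u_1(y)\big)^{q\varepsilon},\tag{2.8}$$

$$J\ge-C\varphi(x)^2H(x)^{\varepsilon/(1+\varepsilon)}z_+(y)\qquad\text{if }\varphi(y)=0.\tag{2.9}$$

*Proof.* *Step 1: differentiation along a segment.* Consider more generally $H=j(D)$. Move $\mathbf u$ linearly from $\mathbf u(y)$ to $\mathbf u(x)$, and denote the derivative along this segment by a dot, so that $\dot{\mathbf u}=\delta\mathbf u$. Put $v_i=w_i^\alpha$, $\xi_i=\dot v_i$ and $a_i=u_i^{1-q}$. A direct computation gives

$$q\,\dot{\mathbf u}\cdot\Psi=j'(D)(a_1\xi_1-a_2\xi_2),$$

$$q\,\dot{\mathbf u}\cdot\dot\Psi=j''(D)(\xi_1-\xi_2)(a_1\xi_1-a_2\xi_2)-\frac\varepsilon\alpha j'(D)\Big(\frac{a_1\xi_1^2}{v_1}-\frac{a_2\xi_2^2}{v_2}\Big).\tag{2.10}$$

*Step 2: proof of (2.7).* Define $j_\eta$ by $j_\eta(0)=0$ and $j_\eta'(D)=pD_+^p/(D_++\eta)$. Locally, $w_i\in L^2W^{s,2}$ and $\partial_tw_i\in L^2W^{-s,2}$, and $j_\eta(D)$ is a $C^{1,1}$ function of $(w_1,w_2)$. By the chain rule, (2.7) holds with equality for $j_\eta$.

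On compact subsets of $(0,\infty)^2$ we have $(\xi_1-\xi_2)(a_1\xi_1-a_2\xi_2)\ge-CD^2|\xi|^2$. There $j'_\eta$ and $D^2j''_\eta$ are bounded uniformly in $\eta$, and $j''_\eta\ge0$. By (2.10), when $x$ and $y$ lie in a large ball, the integrands $\delta\mathbf u\cdot\delta(\Psi_\eta\phi)$ are bounded below by $-C(|\delta\mathbf u|^2+|\delta\phi|^2)$, uniformly in $\eta$. The other pairs are dominated by the tails. Fatou's lemma gives (2.7).

*Step 3: proof of (2.8).* Take $j(D)=D_+^p$, and note that $p-1=2\varepsilon/\alpha$. Where $D>0$, put $r=v_2/v_1\in(0,1)$ and $\gamma=(1-q)/(q\alpha)\in(-1,0)$. Then $a_2=r^\gamma a_1$, and (2.10) becomes $q\,\dot{\mathbf u}\cdot\dot\Psi=j''(D)a_1Q(\xi)$, where

$$Q(\xi)=\tfrac{1+r}2\,\xi_1^2-(1+r^\gamma)\,\xi_1\xi_2+r^{\gamma-1}\tfrac{1+r}2\,\xi_2^2 .$$

Writing $r=e^{-2\theta}$,

$$\det Q=r^\gamma\big(\sinh^2\theta-\sinh^2(\gamma\theta)\big)\ge\tfrac14(1-\gamma^2)r^{\gamma-1}(1-r)^2 .$$

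Thus $Q$ is positive definite, and

$$\sup_{\xi\ne0}\frac{(\xi_1-r^\gamma\xi_2)^2}{Q(\xi)}=\frac{r^{\gamma-1}(1-r)(1-r^{1+\gamma})}{2\det Q}\le\frac2{1-\gamma^2}.$$

It follows that $(\dot{\mathbf u}\cdot\Psi)^2\le Ca_1H\,\dot{\mathbf u}\cdot\dot\Psi$. Move $\varphi$ linearly as well. Then

$$J=\int_0^1\big(\varphi^2\,\dot{\mathbf u}\cdot\dot\Psi+2\varphi\dot\varphi\,\dot{\mathbf u}\cdot\Psi\big)\ge-C|\delta\varphi|^2\int_0^1a_1H .$$

By (2.6), $a_1H\le qz_+u_1^{q\varepsilon}$ along the segment. This proves (2.8).

*Step 4: proof of (2.9).* We have $-\Psi_2\ge\Psi_1\ge0$. Also $\Psi\cdot\mathbf u\ge0$, because $\varepsilon<1/q$. Therefore

$$\Psi(x)\cdot(\mathbf u(x)-\mathbf u(y))\ge-\Psi_1(x)z_+(y),$$

and (2.6) concludes the proof. ∎

## 3. Uniqueness

*Proof of Theorem 1.1.* Traces exist by Proposition 2.4. Let $\mu_1\le\mu_2=:\mu$, and assume until Step 5 that $\mu_1\ne0$. By Lemma 2.6, both solutions are locally bounded away from zero, so Proposition 2.7 applies.

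*Step 1: the dissipation measure.* Take $\varepsilon=0$ in (2.7). Then $H=W_+$ and $\Psi=(1,-1)\mathbf 1_{\{z>0\}}$. Separating the pairs $(x,y)$ according to the signs of $z$, we get, for $\phi\ge0$,

$$\mathcal D(\phi):=\iint W_+\partial_t\phi-\int\mathcal E(z_+,\phi)\,dt\ \ge\ 2\int\!\!\iint z_+(x)\,\mathbf 1_{\{z(y)\le0\}}\,\phi(y)\,K.\tag{3.1}$$

So $\mathcal D$ is a nonnegative Radon measure on $\mathbb R^N\times(0,T)$.

Since $|\delta z_+|\le|\delta u_1|+|\delta u_2|$, Proposition 2.4 shows that $\mathcal E(z_+,\zeta)$ is integrable up to $t=0$ for $\zeta\in C_c^\infty(\mathbb R^N)$. Local masses are bounded too. Hence $\mathcal D$ is finite on $B_R\times(0,t)$ for all $R$ and $t<T$. Moreover, $W_+$ has a trace $\sigma$, and

$$\int W_+(t)\zeta=\int\zeta\,d\sigma-\int_0^t\mathcal E(z_+,\zeta)\,d\tau-\int_{\mathbb R^N\times(0,t)}\zeta\,d\mathcal D.\tag{3.2}$$

As $W_+\le w_1$, we have $\sigma\le\mu$. We claim that $\sigma=0$.

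*Step 2: choice of a point and of scales.* Suppose $\sigma\ne0$. The measures $E\mapsto\mathcal D(E\times(0,1/k))$ decrease to zero on bounded sets, so their densities with respect to $\mu$ decrease to zero $\mu$-a.e. By Besicovitch's differentiation theorem there is a point $x_0$ such that, with $B_r=B_r(x_0)$,

$$\lim_{r\to0}\frac{\sigma(B_r)}{\mu(B_r)}>0,\qquad\lim_{k\to\infty}\lim_{r\to0}\frac{\mathcal D(B_r\times(0,1/k))}{\mu(B_r)}=0,\tag{3.3}$$

and such that $\Theta(r)=r^{-N}\mu(B_r)$ has a limit in $(0,\infty]$ as $r\to0$.

There are radii $r_j\to0$ and a number $A$ with

$$\Theta(\rho)\le A\,\Theta(r_j)\qquad\text{for }r_j\le\rho\le2 .$$

Indeed, if the limit of $\Theta$ is finite, any sequence will do. If it is infinite, let $r_j$ almost maximize $\Theta$ on $[1/j,2]$.

Put $\kappa_j^q=2^NA\,\Theta(r_j)$ and $t_j=\kappa_j^{q-1}r_j^{2s}$. Then $\kappa_j$ is bounded below, and

$$t_j^{q'}=2^NA\,\mu(B_{r_j})\,r_j^\lambda\to0 .$$

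By Proposition 2.4(a), the tails $\operatorname{Tail}(u_i;x_0,1)$ are bounded for small times. So for large $j$, Lemma 2.5 applies to both solutions with $r=r_j$, $R=1$ and $\kappa=\kappa_j$.

*Step 3: blow-up.* Rescale by (2.1) so that $x_0=0$ and $r_j=\kappa_j=t_j=1$, and keep the same notation. Constants in this step do not depend on $j$. By Lemmas 2.5 and 2.2, for $0<t<1$ and $i=1,2$,

$$\int_{B_4}w_i(t)+\operatorname{Tail}(u_i(t);0,1)\le C,\qquad\|u_i(t)\|_{L^\infty(B_2)}\le Ct^{-N/\Lambda}.\tag{3.4}$$

In the new variables $\mu(B_1)=2^{-N}/A$ and $\mu(B_2)\le1$. By (3.3) there is $a>0$ such that

$$\sigma(B_1)\ge4a\ \text{ for large }j,\qquad\mathcal D(B_2\times(0,1))\to0\ \text{ as }j\to\infty.\tag{3.5}$$

Let $\zeta$ be a cutoff between $B_1$ and $B_2$. By (2.4) and (3.4), there is $\tau_0\in(0,1)$, independent of $j$, with

$$\mathcal F(u_1,\zeta,\tau_0)+\mathcal F(u_2,\zeta,\tau_0)\le a .$$

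For $t\le\tau_0$ and large $j$, (3.2) gives $\int W_+(t)\zeta\ge2a$. On the other hand, the equation and $\mu_1\le\mu_2$ give $\int W(t)\zeta\le a$. Hence $\int W_-(t)\zeta\ge a$.

For $\tau_0/2<t<\tau_0$ both solutions are bounded in $B_2$ by (3.4). It follows that

$$\int_{B_2}z_+(t)\ge c,\qquad|\{z(t)<0\}\cap B_2|\ge c .$$

The kernel is bounded below on $B_2\times B_2$. So (3.1) yields $\mathcal D(B_2\times(0,1))\ge c\tau_0$, which contradicts (3.5). Thus $\sigma=0$.

We return to the original variables. By (3.2) and Proposition 2.4(c),

$$\int_{B_R}W_+(t)\,dx=O(t^{1/2})\quad\text{as }t\to0,\ \text{ for every }R.\tag{3.6}$$

*Step 4: no mass comes from infinity.* Fix $T'<T$. Balls are now centered at the origin, and constants may depend on $u_1$, $T'$ and $\varepsilon$. Choose $\varepsilon\in(0,1/q)$ so small that

$$q\alpha\ge1,\qquad\frac1{q(1+\varepsilon)}+q\varepsilon\le1,\qquad\frac{\varepsilon qN}\Lambda<\frac12,\qquad qb_\varepsilon>N,$$

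where $b_\varepsilon=\frac{2s(1-q\varepsilon)}{q-1+q\varepsilon}<b$. The last condition can be met because $qb>N$.

The first condition gives $H\ge z_+^{q(1+\varepsilon)}$. By (2.6), (3.6), Lemma 2.2 and the third condition, $\int_{B_R}H(t)\to0$ as $t\to0$ for each $R$. For $R\ge1$ and $1\le\rho\le2$ we may therefore define the finite quantities

$$Y_R(\rho)=\Big(\sup_{t<T'}R^{-N}\int_{B_{\rho R}}H(t)\Big)^{\frac1{q(1+\varepsilon)}},\qquad X_R=\sup_{t<T'}R^{2s}\operatorname{Tail}(z_+(t);0,R).$$

Proposition 2.4(a) implies

$$X_R+\sup_{t<T'}(u_1(t))_{B_{2R}}\le CR^{2s}.\tag{3.7}$$

Let $1\le\rho<\rho'\le2$ and $d=\rho'-\rho$. Take a cutoff $\varphi$ between $B_{\rho R}$ and $B_{(\rho+d/2)R}$. In (2.7), let $\phi$ approximate $\varphi^2\mathbf 1_{(0,t)}$. There is no contribution from the initial time.

For pairs in $B_{\rho'R}\times B_{\rho'R}$ we use (2.8). On this set the integral of $|\delta\varphi|^2K$ in either variable is at most $Cd^{-2}R^{-2s}$. We apply Hölder's inequality, which the second condition on $\varepsilon$ permits, and then (3.7). For the remaining pairs we use (2.9). The result is

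$$Y_R(\rho)^{q+q\varepsilon}\le\frac{C}{d^{N+2}R^{2s}}\Big(R^{2sq\varepsilon}\,Y_R(\rho')+X_R\,Y_R(\rho')^{q\varepsilon}\Big).$$

By Young's inequality and absorption, $Y(R):=Y_R(1)$ satisfies the first of the two inequalities

$$Y(R)\le CR^{-b_\varepsilon}+C(R^{-2s}X_R)^{1/q},\qquad X_R\le C\sum_{j\ge0}2^{-2sj}\,Y(2^jR).$$

The second follows by summing over dyadic annuli.

By (3.7), $Y$ is bounded. If $Y(R)\le CR^{-\beta}$ with $\beta\ge0$, the two inequalities improve the exponent to $\min\{b_\varepsilon,(2s+\beta)/q\}$. The iterates of $\beta\mapsto(2s+\beta)/q$ converge to $b>b_\varepsilon$. After finitely many steps we get $Y(R)\le CR^{-b_\varepsilon}$, and so

$$\sup_{t<T'}\int_{B_R}H(t)\le CR^{N-qb_\varepsilon}\to0\qquad\text{as }R\to\infty .$$

Thus $H=0$, that is, $u_1\le u_2$.

*Step 5: the case $\mu_1=0$.* Suppose $u_1\not\equiv0$, and let $t_0=\inf\{t:u_1(t)\not\equiv0\}$. By Lemma 2.6, $u_1$ is locally bounded away from zero for $t>t_0$. Its trace at $t_0$ is zero. Steps 1–4 used $\mu_1\ne0$ only for positivity, so they apply on $(t_0,T)$ with $u_2$ replaced by any positive constant. This gives $u_1\equiv0$, a contradiction. ∎

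## 4. Existence and two-sided bounds

We begin with the integral equation (1.3). When $t$ is fixed we drop it from $\ell$, $h$, $\mathcal T$ and $Z$. Since $\ell$ is $1$-Lipschitz,

$$\ell(x')\approx\ell(x)\quad\text{and}\quad\mathcal Tf(x')\approx\mathcal Tf(x)\qquad\text{if }|x-x'|\le\ell(x)/2,\ f\ge0.\tag{4.1}$$

Moreover $\mathcal Th\ge ch^q$ and $\mathcal T1\le Ch^{q-1}$. We call $Y$ a *supersolution* if $Y>0$ and $Y^q\ge\mathcal TY$.

**Lemma 4.1.**

(a) *Equation (1.3) has a solution $Z\ge ch$ that lies below every supersolution. Either $Z\equiv\infty$, or $Z$ is finite everywhere and belongs to $L^1(\varrho\,dx)$.*

(b) *If $t'\ge t$, then $Z_{t'}\le(t'/t)^{1/(q-1)}Z_t$. If a second measure has length function $\tilde\ell\ge\ell/2$, then $\tilde Z\le CZ$.*

(c) *If $V\ge0$, $V^q\le A\,\mathcal TV$ and $V\le Ah+\eta$ for some constants $A,\eta$, then $V\le C(A)Z$.*

(d) *For $f,g\ge0$, with $B(x)=B_{\ell(x)/4}(x)$,*
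$$\int fg\,dy\le C\int(f)_{B(x)}\sup_{B(x)}g\ dx .$$

*Proof.* (a) If $Y$ is a supersolution, (4.1) gives $\mathcal TY\ge ch^{q-1}(\mathcal TY)^{1/q}$. So $Y\ge c_0h$ for a small constant $c_0$. Decreasing $c_0$, we also have $(c_0h)^q\le\mathcal T(c_0h)$. The iterates

$$Z^{(0)}=c_0h,\qquad Z^{(j+1)}=(\mathcal TZ^{(j)})^{1/q}\tag{4.2}$$

therefore increase, stay below every supersolution, and converge to a solution. Finally, $\mathcal TZ(x)$ is finite if and only if $Z\in L^1(\varrho\,dx)$.

(b) We have $\mathcal T_{t'}\le(t'/t)\mathcal T_t$ and $\tilde{\mathcal T}\le C\mathcal T$. So the stated upper bounds are supersolutions.

(c) Suppose $V\le A_nZ+\eta_n$. By Young's inequality, with $C$ depending on $A$,

$$V^q\le CA_nZ^q+C\eta_nh^{q-1}\le C(1+A_n)Z^q+(\eta_n/2)^q .$$

So the bound holds with $A_{n+1}=C(1+A_n)^{1/q}$ and $\eta_{n+1}=\eta_n/2$. The sequence $A_n$ is bounded in terms of $A$.

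(d) If $|x-y|<\ell(y)/5$, then $y\in B(x)$ and $\ell(x)\approx\ell(y)$. Apply Fubini's theorem. ∎

*Proof of Theorem 1.2.*

*Step 1: the upper bound for bounded solutions.* Let $u$ be a bounded solution with trace $\mu\ne0$, and fix $t$. Define

$$\kappa(x)^q=A\Big(h(x)^q+\int_0^t\operatorname{Tail}(u;x,\ell(x))\,d\tau\Big),$$

and define $r(x)$ by $\kappa^{q-1}r^{2s}=t$. For a large constant $A$ we have $r\le R:=\ell(x)/4$ and $\int_0^t\operatorname{Tail}(u;x,R)\,d\tau\le\kappa^q$. For $r\le\rho\le R$,

$$\mu(B_{2\rho}(x))\le t^{q'}(\ell/2)^{-\lambda}\le t^{q'}r^{-\lambda}\le\kappa^q\rho^N .$$

Lemma 2.5 and the continuity of $\kappa$ give $u(t)\le C\kappa$ a.e., and $(u(\tau))_{B(x)}\le C\kappa(x)$ for $\tau\le t$.

Apply Lemma 4.1(d) with $g(y)=(\ell(x_0)+|x_0-y|)^{-N-2s}$, which satisfies $\sup_{B(x)}g\le Cg(x)$. This gives $\mathcal Tu(\tau)\le C\mathcal T\kappa$ for $\tau\le t$. Since also $h^q\le C\mathcal T\kappa$, we obtain $\kappa^q\le C\mathcal T\kappa$.

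Furthermore $\kappa^q\le Ch^q+C\|u\|_\infty h^{q-1}$, so $\kappa\le Ch+\|u\|_\infty$. By Lemma 4.1(c), $\kappa\le CZ_t$. We have shown that

$$u(t)\le CZ_t,\qquad\sup_{\tau\le t}\mathcal T_tu(\tau)\le CZ_t^q.\tag{4.3}$$

Using Lemma 4.1(d) with $g=\varrho\mathbf 1_{\{|y|>R\}}$, we also get

$$\sup_{\tau\le t}\int_{|y|>R}u(\tau)\varrho\le C\int_{|x|>R/2}Z_t\varrho\qquad\text{for }R\ge\ell_t(0).\tag{4.4}$$

*Step 2: existence.* Suppose $Z_{t_0}$ is finite. Then so is $Z_t$ for all $t\ge t_0$. Extend $K$ to all positive times if necessary. Let $\mu_n$ be the mollification of $\mu|_{B_n}$ at a scale $\delta_n\le\min\{1/n,\frac1{10}\inf_{B_n}\ell_{1/n}\}$.

For the smooth, compactly supported data $\mu_n$ there are bounded solutions $u_n$. They are given by the standard implicit time discretization [1]: each step minimizes

$$\int\Big(\frac{|v|^{q+1}}{q+1}-w_{\rm prev}\,v\Big)dx+\frac12\int_{\rm step}\mathcal E(v,v)\,dt .$$

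The minimizers lie between $0$ and the supremum of the initial value. The energy estimate and the Aubin–Lions lemma allow passage to the limit.

Let $t\ge1/n$ and $\ell=\ell_t$. If $B_{\ell(x)/2+\delta_n}(x)$ meets $B_n$, the Lipschitz property gives $\delta_n\le\ell(x)/6$. In every case, then,

$$\mu_n(B_{\ell(x)/2}(x))\le\mu(B_{2\ell(x)/3}(x))<t^{q'}(\ell(x)/2)^{-\lambda}.$$

So the length function of $\mu_n$ is at least $\ell/2$. At the origin it is bounded uniformly for large $n$, because $\mu_n\to\mu\ne0$. By Lemma 4.1(b), (4.3) and (4.4), we conclude that $u_n(t)\le CZ_t$. We also conclude that, on bounded time intervals, the integrals $\int u_n\varrho$ are uniformly bounded and uniformly small near infinity.

By (2.3) and Lemma 2.2, the $u_n$ are uniformly bounded on compact subsets of $\mathbb R^N\times(0,\infty)$. Testing with $u_n\varphi^2$ bounds $u_n$ and $w_n$ locally in $L^2W^{s,2}$. The equation then bounds $\partial_tw_n$ locally in $L^2W^{-s,2}$.

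By the Aubin–Lions lemma, a subsequence converges a.e. to a function $u$. The tails converge as well, so $u$ is a solution. Its continuity in time follows from the same bounds. Estimate (2.4) holds uniformly in $n$, so $u$ has trace $\mu$. Finally, $u(t)\le CZ_t$ for all $t>0$.

*Step 3: a first lower bound.* Let $u$ be any solution with trace $\mu\ne0$. We claim that

$$u(\cdot,t)\ge c\,h_t.\tag{4.5}$$

By (2.1) and (4.1), it suffices to show $u(1)\ge c$ in $B_1$ when $\ell_1(0)=1$. In that case $\mu(B_2)\ge1$, so there is a probability measure $\tilde\mu\le\mu$ carried by $B_2$.

For $\tilde\mu$ and $\frac12\le\tau\le1$ we have $\tilde\ell_\tau\ge c$. Hence a large constant is a supersolution of (1.3). Step 2 provides a solution $\tilde u$ with trace $\tilde\mu$ and $\tilde u(\tau)\le C$ for these $\tau$. By Theorem 1.1, $u\ge\tilde u$.

By (2.2) with a large fixed radius $R$, we have $\int_{B_{2R}}\tilde u^q(\tau)\ge c$. Together with $\tilde u(\tau)\le C$, this gives $\operatorname{Tail}(u(\tau);0,1)\ge c$. Now (2.5) on the interval $(1-\eta,1)$ yields $w(1)\ge c\eta-C\eta^{q'}$ in $B_1$. A small fixed $\eta$ proves (4.5).

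*Step 4: the full lower bound.* Use (2.5) with $r=\ell_\tau(x)$ and let the initial time tend to $0$. The error term is $Ch_\tau^q$, which (4.5) absorbs. Since $\ell_\tau\le\ell_t$ for $\tau\le t$, we obtain

$$u(x,\tau)^q\ge\frac{c_1}t\int_0^\tau\mathcal T_tu(\cdot,\tau')(x)\,d\tau'\qquad\text{for a.e. }x.\tag{4.6}$$

Let $Z^{(j)}$ be the iterates (4.2) at time $t$. We claim that for a small constant $a>0$ and all $j$,

$$u(\tau)\ge a\,(\tau/t)^{1/(q-1)}Z^{(j)}\qquad\text{for }0<\tau\le t .$$

For $j=0$ this follows from (4.5), since $h_\tau\ge(\tau/t)^{1/(q-1)}h_t$. If it holds for $j$, then (4.6) gives

$$u(\tau)^q\ge\frac{c_1a}{q'}\,(\tau/t)^{q'}\big(Z^{(j+1)}\big)^q .$$

This is the claim for $j+1$, provided $a^{q-1}\le c_1/q'$. Letting $j\to\infty$ gives $u(t)\ge aZ_t$.

In particular, if $\mu$ is a trace then $Z_t$ is finite for $t<T$. Conversely, if one $Z_t$ is finite, Step 2 gives a solution for all positive times, and then every $Z_t$ is finite. By Theorem 1.1, any solution with trace $\mu$ coincides with the one from Step 2. So it satisfies both bounds in (1.4). ∎

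*Proof of Corollary 1.3.* Take $t=1$ in parts 1 and 2.

*Part 1.* Necessity follows from $Z\ge ch$. For sufficiency, call a pair $(x,y)$ *near* if $|x-y|\le\frac12(1+|y|)$. We have $\ell(x)+|x-y|\approx\ell(y)+|x-y|$ for all pairs. So the pairs that are not near contribute at most $C\|f\|_{L^1(\varrho)}$ to $\mathcal Tf$.

Suppose that the near pairs contribute at most $Cg^{q-1}Pf$, where $g\in L^p(\varrho)$ and $P$ is bounded on $L^p(\varrho)$. Then Young's inequality gives

$$\|Z^{(j+1)}\|_{L^p(\varrho)}\le\tfrac12\|Z^{(j)}\|_{L^p(\varrho)}+C\big(1+\|g\|_{L^p(\varrho)}\big),$$

and $Z$ is finite. It remains to find $g$ and $P$.

For $p>1$, take $g=h$ and let $P$ be the Hardy–Littlewood maximal operator restricted to near pairs. It is bounded because $\varrho(x)\approx\varrho(y)$ for such pairs.

For $p=1$ and $q<1+2s/N$, put $\nu=(N+2s)/q>N$ and $\theta=1+|x-y|/\ell(y)$. The kernel of $\mathcal T$ is comparable to

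$$\big(h(y)\theta^{-\nu}\big)^{q-1}\,\ell(y)^{-N}\theta^{-\nu}.$$

So we may take

$$g(x)=\sup_{y:\,(x,y)\text{ near}}h(y)\theta^{-\nu},\qquad Pf(x)=\int_{|x-y|\le\frac23(1+|y|)}f(y)\,\ell(y)^{-N}\theta^{-\nu}\,dy .$$

The operator $P$ is bounded on $L^1(\varrho)$ because $\nu>N$. If $\ell(y)\ge(1+|y|)/10$, then $h(y)\le C$. Otherwise, averaging over $B_{\ell(y)/2}(y)$ shows that $h(y)\theta^{-\nu}\le CPh(x)$. Hence $g\le C+CPh\in L^1(\varrho)$.

*Part 2.* Let $d(x)=\operatorname{dist}(x,\mathbb Z^N)$, so that $\ell\ge d$. Since $b<N$, the mean of $d^{-b}$ over any ball centered at $x$ is at most $Cd(x)^{-b}$. Therefore

$$\mathcal T(d^{-b})\le Cd^{-b-2s}=Cd^{-bq}.$$

A multiple of $d^{-b}$ is thus a supersolution, and $Z$ is finite.

*Part 3.* By scaling, take $M=t=1$. Then $\ell_1(x)=\max\{1,|x|\}$ and

$$\mathcal Tf(x)\approx\int\frac{f(y)\,dy}{(1+|x|+|y|)^{N+2s}}.$$

Integration in polar coordinates gives $\mathcal T\Phi\approx\Phi^q$ in each of the three cases. A multiple of $\Phi$ is therefore a supersolution, so $Z\le C\Phi$. As $\Phi$ is bounded, Lemma 4.1(c) gives $\Phi\le CZ$. The claim follows from (1.4). ∎
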